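# Linear axisymmetric stability of self-gravitating tori around rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study axisymmetric linear perturbations of a stationary black hole surrounded by a self-gravitating barotropic torus, with the fluid and the spacetime both dynamical. The black hole may have any nondegenerate spin, and the specific angular momentum of the torus may be constant or Rayleigh stable. We write the conserved energy of spatially localized perturbations as a sum of nonnegative terms plus terms supported on the torus. For a torus of any mass, this energy has at most finitely many negative directions. It is coercive whenever a Jeans number, defined by the equilibrium alone, does not exceed 1/25. The perturbations of the fluid and of the metric then remain bounded in the energy norm for all time. The condition holds for sufficiently light tori around any subextremal Kerr black hole, including tori with a cusp.

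## I. INTRODUCTION

Mergers of compact binaries and the collapse of massive stars can leave a black hole (BH) surrounded by a thick torus whose own gravity is not negligible. Such a system can power a gamma-ray burst only if it survives for many orbits. Its axisymmetric stability has been debated since Abramowicz, Calvani and Nobili [1] pointed out that the response of the gravitational field may destroy the torus.

In full general relativity the question has been studied by simulation. Montero, Font and Shibata [2] evolved an equilibrium model constructed by the method of Shibata [3], and found that it remains close to its initial state for almost three orbits in a dynamical spacetime. They later followed four models for eight to ten orbits [4]. Three-dimensional simulations have found nonaxisymmetric instabilities [5,6], and a runaway driven by the transfer of mass to the BH [7]. Each of these results concerns particular models over a finite time.

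Statements valid for all time require an energy argument. The energy of relativistic perturbations goes back to Chandrasekhar and Friedman [8], and was developed for BHs by Hollands and Wald [9] and for stars by Green, Schiffrin and Wald [10]. Its kinetic part is known to be positive in both cases [11]. The sign of its potential part has to be decided for each background. In vacuum, positive energies were obtained for extreme Kerr by Dain and Gentile de Austria [12], and for subextremal Kerr and Kerr–Newman by Moncrief and Gudapati [13]. For Newtonian rotating stars there is a sharp criterion due to Lin and Wang [14]. We know of no proof of stability for a BH with a self-gravitating torus.

In this paper we give such a proof for linear axisymmetric perturbations. We use the energy–Casimir method [15], the reduction to 2+1 dimensions [16], Brill's treatment of the Hamiltonian constraint [17], and the identity of Carter and Mazur [18] in the manner of [12,13]. Three further steps are needed.

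1. The mass formula in conformal coordinates has a horizon term (see [19]) whose second variation has a negative part. We remove that part by letting the inner coordinate boundary move off the horizon.
2. The twist has no potential inside rotating matter, so the Carter–Mazur identity must be extended.
3. The fluid couples to the meridional metric, which the vacuum energy does not contain. We control it through the linearized constraint.

Section II gives the equations and our assumptions. Section III introduces the energy and the gauge, and Sec. IV evaluates the energy. Section V contains the elliptic estimates. The stability theorem is proved in Sec. VI, and Sec. VII discusses its scope.

We set $c=G=1$. Indices $i,j$ are spatial and $a,b$ are meridional. Unless marked by $q$ or $\nabla$, meridional products and derivatives are those of $dx^2+d\theta^2$, and $\Delta=\partial_x^2+\partial_\theta^2$. Meridional integrals are taken with $dx\,d\theta$.

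## II. BASIC EQUATIONS

### A. Equilibrium configurations

We use quasi-isotropic coordinates with the horizon at $r=r_H$, and put $x=\ln(r/r_H)$:

$$
ds^2=-\alpha^2dt^2+e^{2\zeta}(dx^2+d\theta^2)+e^{2\psi}(d\varphi-\omega\,dt)^2. \tag{2.1}
$$

A slice $\Sigma$ of constant $t$ has metric $\gamma_{ij}$ and meridional section $Q=\{x>0,\ 0<\theta<\pi\}$. Its inner boundary $x=0$ is denoted by $B$.

The fluid is barotropic, with rest-mass density $\rho$, pressure $P$, specific enthalpy $h$ and sound speed $c_s$. Thus $dP=\rho\,dh$ and $c_s^{-2}=d\ln\rho/d\ln h$. In equilibrium it moves on circles with angular velocity $\Omega$. With $W=\alpha u^t$ and $j=hu_\varphi$ we define

$$
\begin{gathered}
N=\alpha e^\psi,\qquad \nu=\zeta+\psi,\qquad \sigma=\sqrt\gamma\,\rho W,\qquad v=\frac{je^{-\psi}}{hW},\\
f=e^{-\psi}hW,\qquad \mu=\sigma f=e^{2\zeta}\rho hW^2 ,
\end{gathered}\tag{2.2}
$$

so that $W^{-2}=1-v^2$. We consider any solution of the Einstein–Euler equations with the following properties.

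**(E1)** The axis is regular. The functions $\alpha-1$, $\zeta-\ln r$ and $\psi-\ln(r\sin\theta)$ are $O(r^{-1})$, and $\omega=O(r^{-3})$, together with their $x$ and $\theta$ derivatives. The surface $B$ is the bifurcation surface of a horizon with surface gravity $\kappa>0$. Near $B$ the functions $\psi,\zeta,\omega,\alpha/x$ are even in $x$. On $B$, $\omega$ is constant and $\partial_xN=\kappa e^\nu$.

**(E2)** No outer trapped surface in $\Sigma$ encloses $B$.

**(E3)** The cross section $T$ of the torus is a connected Lipschitz domain with compact closure in $Q$. This allows the corner at an inner "cusp". The density is positive in $T$ and vanishes on $\partial T$. Extended by zero, $\rho(h)$ has a Hölder continuous derivative. Moreover $0<c_s\le1$ and $2P\le\rho h$ in $T$. The metric is smooth away from $\partial T$ and has Hölder continuous third derivatives, and $h,j\in C^2(\overline T)$.

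**(E4)** The first integral of the Euler equation is $-hu_t=\varepsilon(j)$, where either

- (a) $j$ and $\varepsilon$ are constant, or
- (b) $\Omega=\varepsilon'(j)$ with $\varepsilon''\le0$, which is the Rayleigh condition $d\Omega/dj\le0$.

The conditions on the equation of state hold for all polytropes with $1<\Gamma<2$. The model of [2] has $\Gamma=4/3$ and rotation law (a).

### B. Perturbations

An axisymmetric solution of the linearized Einstein–Euler equations is called *admissible* if it satisfies the following conditions.

- On each bounded time interval it vanishes near $B$ and near infinity.
- The metric perturbation is smooth away from $\partial T$ and has Hölder continuous second derivatives. The Eulerian perturbations of $h$ and $hu_i$ belong to $C^1(\overline T)$. The same holds for their time derivatives.
- In case (a), $\delta j=0$.

Since all slices end at $B$, the first property is compatible with causal propagation. Localized data are also used for Kerr in [13], and are the kind produced by gluing methods [20]. In case (a) one has $\partial_t\delta j=0$, so the last condition restricts only the initial data. It is satisfied when each fluid ring keeps its angular momentum.

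### C. Formulation of the constraints

A general axisymmetric metric can be written as [16]

$$
\begin{aligned}
ds^2={}&e^{-2\psi}\left[-N^2dt^2+q_{ab}(dx^a+\beta^adt)(dx^b+\beta^bdt)\right]\\
&+e^{2\psi}(d\varphi-\omega\,dt+A_adx^a)^2 .
\end{aligned}\tag{2.3}
$$

Let $k_{ab}=-(\partial_t-\mathcal L_\beta)q_{ab}/2N$, $\psi_n=(\partial_t-\mathcal L_\beta)\psi/N$, $F=dA$ and $w_a=hu_a-jA_a$. Let $\Pi^a$ be the momentum conjugate to $A_a$. For $\beta^a=0$ it equals $\sqrt q\,e^{4\psi}q^{ab}(\partial_tA_b+\partial_b\omega)/N$. The twist is the one-form $(\chi_x,\chi_\theta)=(\Pi^\theta,-\Pi^x)$. The constraints are the vanishing of

$$
\begin{aligned}
\mathcal C={}&\sqrt q\Big[|k|_q^2-(\mathrm{tr}\,k)^2+2\psi_n^2+\tfrac14e^{4\psi}F_{ab}F^{ab}\\
&\qquad-R_q+2|\nabla\psi|_q^2+\tfrac12e^{-4\psi}|\chi|_q^2\Big]+16\pi\mathfrak h,\\
\mathcal C_a={}&2\sqrt q\,\nabla^b(k_{ab}-q_{ab}\mathrm{tr}\,k)+4\sqrt q\,\psi_n\partial_a\psi+F_{ab}\Pi^b-16\pi\sigma w_a,\\
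\mathcal G={}&16\pi\sigma j-\mathrm{curl}\,\chi .
\end{aligned}\tag{2.4}
$$

Here $\mathrm{curl}\,\chi=\partial_x\chi_\theta-\partial_\theta\chi_x$ and

$$
\mathfrak h=\sigma e^{-\psi}\left(h^2+e^{-2\psi}j^2+e^{2\psi}|w|_q^2\right)^{1/2}-e^{-2\psi}\sqrt q\,P(h). \tag{2.5}
$$

The enthalpy is fixed by $\sigma=\sqrt\gamma\rho W$, which is precisely the condition $\partial\mathfrak h/\partial h=0$.

Under $(t,\varphi)\to(-t,-\varphi)$ the variables $q,\psi,\chi,\sigma,j$ are even and $k,\psi_n,F,w$ are odd. In equilibrium the odd variables vanish, $q_{ab}=e^{2\nu}\delta_{ab}$ and $-\sqrt qR_q=2\Delta\nu$. We introduce

$$
\lambda=\tfrac12e^{-2\psi}\chi,\qquad
\Theta=4\pi\left[(1+v^2)\mu-2e^{2\zeta}P\right],\qquad
L=-\Delta+16\pi e^{2\zeta}P. \tag{2.6}
$$

By (E3), $\Theta\ge0$. The stationary field equations give $\Pi^a=e^{4\psi}\partial_a\omega/N$ and

$$
LN=0,\qquad \partial\cdot(N\partial\psi)=-N(2|\lambda|^2+\Theta),\qquad \partial\cdot(N\lambda)=2N\lambda\cdot\partial\psi. \tag{2.7}
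$$

## III. ENERGY AND GAUGE

### A. Conservation of the energy

Let $z=(\gamma_{ij},\pi^{ij},\sigma,j,m_a)$ be the ADM data, with $m_a=hu_a$, and let $\mathcal H,\mathcal H_i$ be the ADM constraint densities. With the equilibrium lapse and shift, define

$$
\mathcal F[z]=\int_\Sigma\left[\alpha\mathcal H+\beta^i\mathcal H_i-\sigma\varepsilon(j)\right]d^3x. \tag{3.1}
$$

The derivatives of $\mathcal F$ with respect to $\sigma$, $j$ and $m_a$ are

$$
\bar e=-hu_t-\varepsilon(j),\qquad \sigma\bar\Omega=\sigma(\Omega-\varepsilon'),\qquad \sigma V^a=\sigma u^a/u^t .
$$

Its derivatives with respect to $\pi^{ij}$ and $\gamma_{ij}$ are $\partial_t\gamma_{ij}$ and $-\partial_t\pi^{ij}$. The equilibrium is therefore a critical point for localized variations, with $j$ held fixed in case (a).

The energy $\mathcal E$ of a perturbation $\delta z$ is the coefficient of $s^2$ in $\mathcal F[z+s\,\delta z]$. The fluid terms are expanded pointwise in $T$, and are integrable because $\rho/c_s^2$ is bounded. At a critical point, any other localized family that is regular on the axis and has tangent $\delta z$ gives the same value.

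**Lemma 1.** *The energy of an admissible perturbation is constant in time. It is unchanged by adding $\mathcal L_\xi z$, where $\xi$ is a compactly supported meridional vector field that preserves the regularity stated in Sec. II B.*

*Proof.* The fluid equations are

$$
\begin{gathered}
\partial_t\sigma=-\partial_a(\sigma V^a),\qquad \partial_tj=-V^a\partial_aj,\\
\partial_tm_a=-\partial_a\bar e+\bar\Omega\,\partial_aj-V^b(\partial_bm_a-\partial_am_b).
\end{gathered}
$$

Their linearization gives, for either rotation law,

$$
\delta\bar e\;\partial_t\delta\sigma+\sigma\,\delta\bar\Omega\;\partial_t\delta j+\sigma\,\delta V^a\partial_t\delta m_a=-\partial_a(\sigma\,\delta\bar e\,\delta V^a).
$$

The right side integrates to zero, since $\sigma=0$ on $\partial T$. The corresponding sum for $\gamma_{ij}$ and $\pi^{ij}$ vanishes pointwise by Hamilton's equations. Hence

$$
0=\int_\Sigma\partial_t\delta z\cdot\delta\!\left(\frac{\delta\mathcal F}{\delta z}\right)
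=\frac{d\mathcal E}{dt}+\int_\Sigma\left(\delta\alpha\,\partial_t\delta\mathcal H+\delta\beta^i\,\partial_t\delta\mathcal H_i\right),
$$

where the linearization includes the lapse and the shift. The last integral vanishes by the linearized constraints.

For the second claim, multiply $\xi$ by a smooth function of time that rises from zero to one, and apply conservation to the original and to the transformed solution. ∎

In the variables of Sec. II C, $8\mathcal E$ is the coefficient of $s^2$ in

$$
\int_Q\left[N\mathcal C+\omega\mathcal G-16\pi\sigma\varepsilon(j)\right]. \tag{3.2}
$$

It makes no difference that $N$ is now held fixed instead of $\alpha$, because $\mathcal C=O(s^2)$. By the reflection symmetry,

$$
8\mathcal E=\mathcal K+\mathcal V, \tag{3.3}
$$

where $\mathcal K$ contains only the odd perturbations and $\mathcal V$ only the even ones.

### B. Gauge choices

We fix the gauge separately on each slice, and only in order to evaluate the energy.

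*Slicing.* Consider $L\Psi=\phi$ with $\Psi=0$ on $\partial Q$. Suppose that $\phi$ is square integrable, vanishes near $B$ and infinity, and is smooth and odd across the axis. Since $P\ge0$, the Poincaré inequality in $\theta$ and the Lax–Milgram lemma give a unique solution of finite Dirichlet energy. It extends oddly across $\partial Q$. Its sine series in $\theta$ shows that it is $O(r^{-1})$. Therefore $\Psi/N$ is smooth and even at the axis and at $B$, and is $O(r^{-2})$.

We define the time displacement $\tau$ by this Dirichlet problem:

$$
L(N\tau)=-e^{2\nu}\,\mathrm{tr}\,k. \tag{3.4}
$$

*Spatial coordinates.* Put $n_1=\tfrac12e^{-2\nu}(\delta q_{xx}-\delta q_{\theta\theta})$ and $n_2=e^{-2\nu}\delta q_{x\theta}$. Define $\xi$ by

$$
\begin{gathered}
\Delta\xi^\theta=\partial_\theta n_1-\partial_xn_2,\qquad \xi^\theta=0\ \text{ on }\partial Q\text{ and at infinity},\\
\xi^x=-\int_x^\infty(\partial_\theta\xi^\theta-n_1)\,dx'.
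\end{gathered}\tag{3.5}
$$

Differentiation gives $\partial_x\xi^x-\partial_\theta\xi^\theta=-n_1$ and $\partial_x\xi^\theta+\partial_\theta\xi^x=-n_2$. Hence

$$
\delta q_{ab}+\mathcal L_\xi q_{ab}=2\,\delta\nu\,q_{ab},
$$

which defines $\delta\nu$. Across the axis $\xi^x$ is even and $\xi^\theta$ is odd, so $\xi$ is regular there.

Near $B$ and infinity, $\xi^x+i\xi^\theta$ is holomorphic in $x+i\theta$. At infinity it equals $\sum_{l\ge1}c_le^{-l(x+i\theta)}$ with real $c_l$, and the term $l=1$ is a translation along the axis. We do not require $\xi^x=0$ on $B$. The coordinate boundary is thus displaced from the horizon by the proper distance $y=e^\zeta\xi^x$.

From now on the even perturbations are those of $\delta z+\mathcal L_\xi z$, and we write $X=\delta\psi$. They satisfy

$$
\delta\nu=0\ \text{ on }B,\qquad \delta\nu=2X\ \text{ on the axis},\qquad X,\ \delta\nu=O(r^{-2}). \tag{3.6}
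$$

For the first relation, note that $\delta\nu=\xi\cdot\partial\nu+\partial_\theta\xi^\theta$ near $B$, while $\xi^\theta=\partial_x\nu=0$ on $B$. The second expresses regularity of the axis. The third holds because a translation preserves the flat metric.

Since $\tau$ and $\xi$ are unique, the fields in this gauge are invariant under localized gauge transformations.

## IV. EVALUATION OF THE ENERGY

### A. Kinetic part

The use of a change of slicing to prove $\mathcal K\ge0$ follows [11]. For an odd perturbation $o=(k,\psi_n,F,w)$, Eqs. (2.4) and (2.5) give

$$
\mathcal K=\int_QN\sqrt q\left[|k|_q^2-(\mathrm{tr}\,k)^2+2\psi_n^2+\tfrac14e^{4\psi}F_{ab}F^{ab}\right]+8\pi\int_T\frac{N\sigma}{f}|w|_q^2. \tag{4.1}
$$

Let $\Xi^a=N^2\nabla^a\tau$. To first order, the slice $t=s\tau$ of the equilibrium carries the odd perturbation $o_\tau$ given by

$$
Nk_{ab}=-\nabla_{(a}\Xi_{b)},\qquad N\psi_n=\Xi^a\partial_a\psi,\qquad F=d\tau\wedge d\omega,\qquad w=-Nf\,d\tau .
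$$

This perturbation satisfies the momentum constraint, since it comes from a slice of an exact solution. Substituting in the bilinear form of (4.1) and integrating by parts once, we find

$$
\mathcal K(o',o_\tau)=\frac12\int_Q\Xi^a\,\mathcal C_a(o')-\int_Q\partial_a\!\left[\sqrt q\,(k'^{ab}-q^{ab}\mathrm{tr}\,k')\,\Xi_b\right].
$$

Both terms vanish for $o'=o$ and for $o'=o_\tau$. Indeed, $\Xi^a=0$ on $B$. At the axis $\Xi^a$ is bounded and $k'_{ab}=O(\sin\theta)$. At infinity $\Xi^a=O(r^{-4})$ and $k'_{ab}=O(r^{-1})$.

It follows that $\mathcal K(o)=\mathcal K(o+o_\tau)$. The trace of $k$ in $o_\tau$ is $e^{-2\nu}L(N\tau)$, so $o+o_\tau$ has $\mathrm{tr}\,k=0$ by (3.4). In this gauge (4.1) is a sum of squares.

### B. Horizon term

Define $\eta=\tfrac12e^{-2\psi}\delta\chi$ and

$$
\mathcal U=N(\sigma f-e^{2\zeta}P)+\omega\sigma j-\sigma\varepsilon(j).
$$

Let $\mathcal U''$ be the second derivative of $\mathcal U$ when $\sigma,j,\psi,\zeta$ vary linearly in $s$, at fixed $N$ and $\omega$. Let $\mathcal A''$ be the second variation of the area of the minimal surface $B$ under the normal displacement $y$.

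**Lemma 2.** *We have $\mathcal A''\ge0$ and*

$$
\begin{aligned}
\mathcal V={}&2\int_QN\left[|\partial X|^2+|\eta|^2-8X\lambda\cdot\eta+8X^2|\lambda|^2\right]+8\pi\int_T\mathcal U''\\
&+\frac{\kappa}{2\pi}\mathcal A''-\kappa\int_Be^\nu\,\delta\nu^2\,d\theta .
\end{aligned}\tag{4.2}
$$

*The last term vanishes by (3.6).*

*Proof.* By Lemma 1 we may first apply a compactly supported part of $\xi$, and so assume that $\xi$ vanishes near $\overline T$.

Let $z(s)$ be a localized family of even data that represents the perturbation before the remaining gauge change. Put $\tilde z(s)=\exp(s\mathcal L_\xi)z(s)$, expanded through order $s^2$. The constraints are covariant, and they are $O(s^2)$ on $z(s)$. Hence the integrand of (3.2) has the same $s^2$ coefficient on $z(s)$ and on $\tilde z(s)$.

Compare $\tilde z(s)$ with the family $\hat z(s)$ in which $q$ is conformally flat and $\nu,\psi,\chi,\sigma,j$ are linear in $s$. The two families have the same tangent, and both are regular on the axis. On $\hat z(s)$ the terms $2N\Delta\nu$ and $\omega\,\mathrm{curl}\,\chi$ are linear in $s$. The remaining terms give the first line of (4.2).

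The difference between the two $s^2$ coefficients is the first variation of (3.2) in the direction $z_2$, where $\tilde z-\hat z=s^2z_2$. By the equilibrium equations this is a boundary term. The axis does not contribute, since $z_2$ is regular there and the axis is interior to $\Sigma$. Near $B$ and infinity both families have conformally flat $q$. There the boundary term consists of

$$
\int\left[2N\partial_n\nu_2-2\nu_2\,\partial_nN+4N\psi_2\,\partial_n\psi\right]d\theta
$$

and of the line integral of $-\omega\chi_2$, with $\partial_n$ the outward derivative.

At infinity these terms vanish, because $N=O(r)$, $\omega\chi_2\to0$, and $\nu_2=\frac12\xi\cdot\partial\delta\nu$ and $\psi_2=\frac12\xi\cdot\partial X$ are $O(r^{-3})$. On $B$ the function $\omega$ is constant, and $\chi_2=\frac12\mathcal L_\xi^2\chi$ is the differential of a function that vanishes on the axis. Since $N=0$ on $B$, what remains is $2\kappa\int_Be^\nu\nu_2\,d\theta$.

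The area of the surface $x=0$ in $\tilde z(s)$ is $2\pi\int e^{\nu(s)}d\theta$. It is also the equilibrium area of the image of $B$ under the flow of $\xi$. Therefore

$$
\tfrac12\mathcal A''=2\pi\int_Be^\nu\left(\nu_2+\tfrac12\delta\nu^2\right)d\theta,
$$

which proves (4.2).

The sign of $\mathcal A''$ follows from Hawking's deformation argument [21]. Suppose that the stability operator of $B$ had a negative lowest eigenvalue. Its eigenfunction is positive and axisymmetric, and displacing $B$ outwards along it gives a surface of negative mean curvature. The equilibrium extrinsic curvature has only $(a,\varphi)$ components, so its trace on that surface vanishes. The surface would be outer trapped, contrary to (E2). ∎

### C. Vacuum test

The derivation of (4.2) also applies to $\delta z=0$ with $\xi^x+i\xi^\theta=e^{-(x+i\theta)}$, although $\delta\nu$ then does not vanish on $B$. The result must be zero.

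For a Schwarzschild BH of unit mass, $e^\zeta=1+\cosh x$, $e^\psi=e^\zeta\sin\theta$, $N=\sinh x\sin\theta$ and $\kappa=1/4$. One finds $X=-2e^{-x}\cos\theta/(1+e^x)$. On $B$ one has $y=-\delta\nu=2\cos\theta$, and $\mathcal A''=16\pi$. The volume term, the area term and the last term of (4.2) equal $2/3$, $2$ and $-8/3$. Their sum vanishes, as required.

### D. Twist terms

Fix a connected Lipschitz domain $T'\supseteq T$ with compact closure in $Q$. One may take $T'=T$. We define

$$
I=\frac{e^{-\psi}\delta j}{hW},\qquad
\varrho_0=4\pi\mu\left(\frac{\delta\sigma}{\sigma}+vI\right),\qquad
\varrho_1=4\pi\mu\left(v\frac{\delta\sigma}{\sigma}+I\right), \tag{4.3}
$$

with $\varrho_0=\varrho_1=0$ outside $T$. The constraint $\delta\mathcal G=0$ reads $\mathrm{curl}\,\delta\chi=4e^{2\psi}\varrho_1$.

Regularity on the axis gives $\delta\chi_x=O(\sin^4\theta)$ and $\delta\chi_\theta=O(\sin^3\theta)$. Near $B$ and infinity $\delta\chi=d(\xi\cdot\chi)$. By Stokes' theorem $\int e^{2\psi}\varrho_1=0$, so the Neumann problem $\Delta u=2e^{2\psi}\varrho_1$ is solvable in $T'$. Set

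$$
S=e^{-2\psi}(-\partial_\theta u,\ \partial_xu)\ \text{ in }T',\qquad S=0\ \text{ elsewhere}. \tag{4.4}
$$

The form $\frac12\delta\chi-e^{2\psi}S$ is weakly closed in $Q$, and we write it as $d(e^{2\psi}Y)$. The potential is constant on each half of the axis. The two constants agree, as one sees near infinity, and we set them to zero. Then $Y=O(\sin^2\theta)$ at the axis, $Y=\xi\cdot\lambda=O(r^{-3})$ at infinity, and

$$
\eta=\partial Y+2Y\partial\psi+S. \tag{4.5}
$$

We now introduce

$$
D_1=\partial X+2Y\lambda,\qquad D_2=\partial Y-2X\lambda,\qquad D_3=2(Y\partial\psi-X\lambda). \tag{4.6}
$$

Expanding the squares and using (2.7), we obtain the Carter–Mazur identity with matter:

$$
\begin{aligned}
&|\partial X|^2+|\eta|^2-8X\lambda\cdot\eta+8X^2|\lambda|^2\\
&\quad=|D_1|^2+|D_2+S|^2+|D_3+S|^2-|S|^2+2\Theta Y^2\\
&\qquad+N^{-1}\partial\cdot\left[N(2Y^2\partial\psi-4XY\lambda)\right].
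\end{aligned}\tag{4.7}
$$

The divergence does not contribute to (4.2), because $N=0$ on $B$ and because of the behavior of $X$ and $Y$ at the axis and at infinity.

### E. Hydrodynamic terms

We define

$$
c_*^{-2}=W^2(c_s^{-2}-v^2)\ge1,\qquad H=\frac{\delta h}{hW^2c_*},\qquad U=\frac{I-vX}{W},\qquad p=\frac{P}{\rho hW^2}\le\frac12. \tag{4.8}
$$

Linearizing $\sigma=e^{2\zeta+\psi}\rho W$ with $W^2=1+j^2e^{-2\psi}/h^2$ gives

$$
\frac{\delta\sigma}{\sigma}=\frac{H}{c_*}+vWU-X+2\,\delta\nu. \tag{4.9}
$$

Regard $\mathcal U$ as a function of $(\sigma,j,\psi,\zeta,h)$, with $f=(e^{-2\psi}h^2+e^{-4\psi}j^2)^{1/2}$. Since $h$ is determined by $\mathcal U_h=0$, the quantity $\mathcal U''$ equals the Hessian in the first four variables minus $\mathcal U_{hh}\delta h^2$.

We have $\mathcal U_{\sigma\sigma}=0$. The product $\mathcal U_{\sigma j}\delta j=\bar\Omega\,\delta j$ vanishes for either rotation law. The other terms follow from

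$$
\begin{gathered}
-\mathcal U_{hh}\delta h^2=N\mu H^2,\qquad \mathcal U_{\zeta\zeta}=-4N\mu p,\qquad f_\psi=-(1+v^2)f,\\
f_{jj}\delta j^2+2f_{j\psi}\delta j\,X+f_{\psi\psi}X^2=f\left[U^2+(1-v^2)X^2-4vWXU\right].
\end{gathered}
$$

Using (4.9) and $\delta\zeta=\delta\nu-X$, we find $\mathcal U''=-\sigma\varepsilon''\delta j^2+N\mu\,\mathcal Q$, where

$$
\begin{aligned}
\mathcal Q&=H^2+U^2-2X\left[\frac{1+v^2}{c_*}H+(3+v^2)vWU\right]+\mathcal R,\\
\mathcal R&=(3+v^2)X^2-4(1+v^2)X\delta\nu-4p(\delta\nu-X)^2 .
\end{aligned}\tag{4.10}
$$

Equations (4.2), (4.7) and (4.10) give our first result.

**Theorem 1.** *For every equilibrium satisfying (E1)–(E4) and every admissible perturbation, the conserved energy is $8\mathcal E=\mathcal K+\mathcal V$, with $\mathcal K\ge0$ and*

$$
\begin{aligned}
\mathcal V={}&2\int_QN\left[|D_1|^2+|D_2+S|^2+|D_3+S|^2+2\Theta Y^2\right]+\frac{\kappa}{2\pi}\mathcal A''+8\pi\int_T\sigma|\varepsilon''|\,\delta j^2\\
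&+8\pi\int_TN\mu\,\mathcal Q-2\int_{T'}N|S|^2 .
\end{aligned}\tag{4.11}
$$

*Every term in the first line is nonnegative.*

No smallness has been assumed. With $T'=T$, every term that can be negative is an integral over the torus.

## V. ELLIPTIC ESTIMATES

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(Q,N\,dx\,d\theta)$, and $\|\cdot\|_T$ for the norm restricted to $T$. We put $\|D\|^2=\|D_1\|^2+\|D_2\|^2$.

### A. The meridional metric

The linearized Hamiltonian constraint is

$$
-\Delta\delta\nu=2\,\partial\psi\cdot\partial X+2\lambda\cdot(\eta-2X\lambda)+8\pi\delta\mathfrak h,
$$

where

$$
\delta\mathfrak h=\mu\left[\frac{\delta\sigma}{\sigma}+vI-(1+v^2)X\right]-2e^{2\zeta}P\,\delta\zeta .
$$

By (2.7) and (4.5) it takes the form

$$
L\,\delta\nu=\frac2N\,\partial\cdot\left[N(X\partial\psi+Y\lambda)\right]+2\lambda\cdot S+2\varrho_0. \tag{5.1}
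$$

Given $\phi\in L^2(T)$, let $g$ solve the Dirichlet problem $L(Ng)=N\phi$ of Sec. III B. Multiply (5.1) by $Ng$ and integrate by parts. By (3.6) there are no terms at $B$ or at infinity. On $\theta=0$, Green's formula contributes $\int\delta\nu\,\partial_\theta(Ng)\,dx$ and the divergence contributes $-2\int X\,\partial_\theta(Ng)\,dx$. These cancel by (3.6), as do the terms on $\theta=\pi$. Thus

$$
\langle\phi,\delta\nu\rangle=-2\langle\partial g\cdot\partial\psi,X\rangle-2\langle\partial g\cdot\lambda,Y\rangle+2\langle g\lambda,S\rangle+2\langle g,\varrho_0\rangle. \tag{5.2}
$$

This defines three linear operators, depending only on the equilibrium, such that

$$
\delta\nu|_T=\mathsf A(X,Y)+\mathsf BS+\mathsf G\varrho_0.
$$

We also write $\mathsf R(X,Y)=X|_T$, and $\mathsf S\varrho_1=S$ for the operator (4.4). Pairs $(X,Y)$ are normed by $\|D\|$, and all other fields by $\|\cdot\|$.

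### B. Compactness

**Lemma 3.** *The operators $\mathsf R,\mathsf S,\mathsf A,\mathsf B,\mathsf G$ are compact. Their norms are bounded in terms of $T'$ and any number $b$ such that, throughout $Q$,*

$$
b^{-1}\le\frac{N}{r_H\sinh x\sin\theta}\le b,\qquad |\partial_x\psi|+\sin\theta\,|\partial_\theta\psi|+|\lambda|\le b. \tag{5.3}
$$

Such a number exists by (E1).

*Proof.* Let $m=(X^2+Y^2)^{1/2}$. Since $m\,\partial m=XD_1+YD_2$, we have $\|\partial m\|\le\|D\|$. For each $\theta$,

$$
\int_0^\infty m^2\sinh x\,dx\le\int_0^\infty m^2\cosh x\,dx=-2\int_0^\infty m\,\partial_xm\,\sinh x\,dx .
$$

The Cauchy–Schwarz inequality and (5.3) then give

$$
\|m\|\le2b\|D\|. \tag{5.4}
$$

Because $\partial X=D_1-2Y\lambda$, the norm $\|D\|$ controls $X$ in $H^1(T')$. The claim for $\mathsf R$ follows from Rellich's theorem. The claim for $\mathsf S$ follows from the discreteness of the Neumann spectrum of $T'$.

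For the other three operators, (5.2) and (5.4) show that it is enough to treat the map

$$
\phi\mapsto(g,\ \partial g\cdot\partial\psi,\ \partial g\cdot\lambda).
$$

The Dirichlet estimate bounds $Ng$ in $H^1(Q)$, with a constant independent of $P\ge0$. Since $LN=0$, we also have $\int N^2|\partial g|^2=\int N^2g\phi$. These facts bound the map on compact subsets of $Q$. Interior $H^2$ regularity makes it compact there.

Outside $T'$, both $Ng$ and $N$ are harmonic and extend oddly across $\partial Q$. Away from a neighborhood of $\overline{T'}$, the estimates for harmonic functions and the sine series therefore bound $g$ and its first two derivatives by a constant times $r^{-2}\|\phi\|$. Since $\partial_\theta g$ vanishes on the axis, the same bound holds for $\partial g\cdot\partial\psi$. The function $Nr^{-4}$ is integrable. Hence the map is bounded on $Q$, and its part outside a large compact subset has arbitrarily small norm. This proves compactness. ∎

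## VI. STABILITY OF A SELF-GRAVITATING TORUS AROUND A BH

### A. The Jeans condition

We define

$$
\begin{gathered}
\Lambda^2=\frac{(1+v^2)^2}{c_*^2}+(3+v^2)^2v^2W^2,\qquad \mathcal M=\sup_T4\pi\mu\Lambda^2,\\
C=\max\left\{\|\mathsf R\|,\ \|\mathsf S\|,\ \|\mathsf A\|,\ \|\mathsf B\|,\ \|\mathsf G\|^{1/2}\right\},\qquad \mathcal J=C^2\mathcal M .
\end{gathered}\tag{6.1}
$$

These numbers are finite and dimensionless. In the Newtonian limit $4\pi\mu\Lambda^2$ becomes $4\pi\rho r^2/c_s^2$, which is $r^2$ times the squared Jeans wavenumber. We therefore call $\mathcal J$ the Jeans number.

The size of an even perturbation is measured by

$$
d^2=\|D_1\|^2+\|D_2+S\|^2,\qquad Z^2=4\pi\int_TN\mu\,(H^2+U^2). \tag{6.2}
$$

**Theorem 2.** *Let the equilibrium satisfy (E1)–(E4).*

*(i) If $\mathcal J\le1/25$, every admissible perturbation satisfies, at all times,*

$$
\mathcal K(t)+\tfrac14\left[d(t)^2+Z(t)^2\right]\le8\,\mathcal E(0). \tag{6.3}
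$$

*The norms $\|X\|$, $\|Y\|$, $\|\partial X\|$, $\|\partial Y\|$, $\|\delta\nu\|_T$ and $\|\sqrt\mu\,c_*\,\delta\sigma/\sigma\|_T$ are bounded by a constant times $\mathcal E(0)^{1/2}$, uniformly in time.*

*(ii) For any value of $\mathcal J$, the inequality $8\mathcal E\ge\mathcal K+\frac14(d^2+Z^2)$ holds on a subspace of admissible initial data of finite codimension. In particular, $\mathcal E$ has at most finitely many independent negative directions.*

*Proof.* We start with two pointwise estimates. The first concerns

$$
\mathcal R+4\delta\nu^2=(3+v^2-4p)X^2-4(1+v^2-2p)X\delta\nu+4(1-p)\delta\nu^2 .
$$

This form is nonnegative, because $p\le1/2$ and

$$
(3+v^2-4p)(1-p)-(1+v^2-2p)^2=(1-v^2)(2+v^2-3p)\ge0.
$$

Hence

$$
\mathcal Q\ge H^2+U^2-2\Lambda|X|\sqrt{H^2+U^2}-4\delta\nu^2. \tag{6.4}
$$

The second concerns the sources. By (4.3), (4.8) and (4.9),

$$
\begin{aligned}
\frac{\varrho_0}{4\pi\mu}&=\frac H{c_*}+2vWU-(1-v^2)X+2\delta\nu,\\
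\frac{\varrho_1}{4\pi\mu}&=\frac{vH}{c_*}+(1+v^2)WU+2v\,\delta\nu .
\end{aligned}
$$

In each line the squares of the coefficients of $H$ and $U$ add up to at most $\Lambda^2$. This is immediate for the first line. For the second, $c_*^{-2}\ge W^2(1-v^2)$ shows that the difference is at least $W^2(7v^2+5v^4)$. Therefore

$$
|\varrho_0|,\ |\varrho_1|\le4\pi\mu\left(\Lambda\sqrt{H^2+U^2}+2|\delta\nu|+|X|\right). \tag{6.5}
$$

Now assume $C\sqrt{\mathcal M}\le1/5$, and put

$$
n=\sqrt{\mathcal M}\,\|\delta\nu\|_T,\qquad \ell=Z+2n+\tfrac15\|D\|.
$$

The bound on $\mathsf R$ gives $\sqrt{\mathcal M}\|X\|_T\le\|D\|/5$. Since $\Lambda\ge1$, Eq. (6.5) then gives $\|\varrho_0\|,\|\varrho_1\|\le\sqrt{\mathcal M}\,\ell$. The bounds on the other four operators and the triangle inequality yield

$$
\|S\|\le\frac\ell5,\qquad n\le\frac{\|D\|}5+\frac{2\ell}{25},\qquad \|D\|\le d+\frac\ell5 .
$$

Substituting the last two inequalities in the definition of $\ell$, we obtain $18\ell\le15d+25Z$. It follows that

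$$
\|S\|\le\frac d6+\frac{5Z}{18},\qquad \|D\|\le\frac{7d}6+\frac{5Z}{18},\qquad n\le\frac{3d}{10}+\frac Z6. \tag{6.6}
$$

By Theorem 1 and (6.4),

$$
\tfrac12\mathcal V\ge d^2+Z^2-\|S\|^2-\tfrac25\|D\|Z-4n^2 .
$$

By (6.6), the three subtracted terms add up to at most

$$
\frac{349}{900}d^2+\frac{259}{270}dZ+\frac{97}{324}Z^2\le\frac78(d^2+Z^2).
$$

Thus $\mathcal V\ge(d^2+Z^2)/4$, and (6.3) follows from Lemma 1. The remaining bounds in (i) follow from (6.6), (5.4), (4.6) and (4.9).

For (ii), recall that a compact operator has arbitrarily small norm on a suitable subspace of finite codimension. The fields $(X,Y)$, $S$, $\varrho_0$ and $\varrho_1$ depend linearly on the data. By Lemma 3, finitely many linear conditions on the data therefore make all five operator bounds hold with $C$ replaced by $1/(5\sqrt{\mathcal M})$. The argument above then applies unchanged. ∎

### B. Light tori

**Corollary.** *Consider a family of equilibria satisfying (E1)–(E4) whose cross sections lie in a fixed $T'$. Suppose that (5.3) holds with a fixed $b$, and that $W$ and $e^\zeta/r_H$ are uniformly bounded on the tori. Then there is a number $\delta_0>0$ such that every member with*

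$$
r_H^2\,\sup_T\frac{\rho h}{c_s^2}\le\delta_0 \tag{6.7}
$$

*is stable in the sense of Theorem 2(i).*

*Proof.* Lemma 3 bounds $C$ uniformly. Since $\Lambda^2\le20W^2/c_s^2$, we have $\mathcal M\le80\pi\sup_T\left(e^{2\zeta}W^4\rho h/c_s^2\right)$. Hence $\mathcal J$ is at most a fixed multiple of the left side of (6.7). ∎

Every subextremal Kerr metric satisfies (5.3), with $N=2r_H\sinh x\sin\theta$. For a polytrope with $1<\Gamma<2$,

$$
\sup_T\frac{\rho h}{c_s^2}=\frac{h_{\max}^2\,\rho_{\max}}{(\Gamma-1)(h_{\max}-1)} .
$$

Consider then a sequence of self-gravitating models that tends, with the uniform bounds of the corollary, to a test torus [22] on such a Kerr background. Along the sequence $h_{\max}$ tends to a value greater than one and $\rho_{\max}$ tends to zero. All sufficiently light members are therefore stable. The limiting torus may be thick, may have a cusp, and may extend into the ergoregion.

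## VII. CONCLUSION

We have proved that a BH–torus system with $\mathcal J\le1/25$ is linearly stable to localized axisymmetric perturbations for all time. The proof makes no Cowling, slender-torus, slow-rotation or post-Newtonian approximation. For the equilibria that meet this condition, it replaces the evidence over a few orbits provided by simulations such as [2,4] with a uniform bound. For heavier tori, Eq. (4.11) is still exact, and the energy can be negative in only finitely many directions.

The result has the following limits.

- It is an a priori estimate. We assume the equilibrium and the regularity of the linear solutions, and do not prove that they exist.
- The Jeans condition is sufficient only, and its constant has not been optimized. We have not evaluated $\mathcal J$ for the model of [2], whose mass ratio is about 0.1, and we do not claim that this model satisfies the condition.
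- The linearized mass flux vanishes at the surface of the torus. The runaway found in [7] involves a finite transfer of mass through the cusp and is therefore not excluded. For $\mathcal J\le1/25$, the theorem shows that such a runaway cannot be started by the unbounded linear growth of an admissible perturbation.
- Nonaxisymmetric instabilities [5,6] lie outside the analysis.

Minimizing (4.11) on numerical equilibria would show how far positivity of the energy extends beyond the bound obtained here.

## References

[1] M. A. Abramowicz, M. Calvani and L. Nobili, Nature **302**, 597 (1983).

[2] P. J. Montero, J. A. Font and M. Shibata, Phys. Rev. D **78**, 064037 (2008).

[3] M. Shibata, Phys. Rev. D **76**, 064035 (2007).

[4] P. J. Montero, J. A. Font and M. Shibata, arXiv:1004.3102.

[5] O. Korobkin et al., arXiv:1011.3010.

[6] V. Mewes et al., arXiv:1506.04056; A. Tsokaros et al., arXiv:2209.04454.

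[7] O. Korobkin et al., arXiv:1210.1214.

[8] S. Chandrasekhar and J. L. Friedman, Astrophys. J. **175**, 379 (1972).

[9] S. Hollands and R. M. Wald, Commun. Math. Phys. **321**, 629 (2013).

[10] S. R. Green, J. S. Schiffrin and R. M. Wald, arXiv:1309.0177.

[11] K. Prabhu and R. M. Wald, arXiv:1501.02522; K. Prabhu, J. S. Schiffrin and R. M. Wald, arXiv:1606.00859.

[12] S. Dain and I. Gentile de Austria, arXiv:1402.2848.

[13] V. Moncrief and N. Gudapati, arXiv:2105.12632; N. Gudapati, arXiv:1904.09670 and arXiv:2109.02131.

[14] Z. Lin and Y. Wang, arXiv:2209.00171.

[15] D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, Phys. Rep. **123**, 1 (1985).

[16] R. Geroch, J. Math. Phys. **12**, 918 (1971); V. Moncrief, Ann. Phys. (N.Y.) **167**, 118 (1986).

[17] D. R. Brill, Ann. Phys. (N.Y.) **7**, 466 (1959).

[18] B. Carter, Phys. Rev. Lett. **26**, 331 (1971); P. O. Mazur, J. Phys. A **15**, 3173 (1982).

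[19] M. Khuri, B. Sokolowsky and G. Weinstein, Gen. Relativ. Gravit. **51**, 118 (2019).

[20] J. Corvino and R. M. Schoen, J. Differential Geom. **73**, 185 (2006); P. T. Chruściel and E. Delay, Mém. Soc. Math. Fr. **94** (2003).

[21] S. W. Hawking, Commun. Math. Phys. **25**, 152 (1972).

[22] L. G. Fishbone and V. Moncrief, Astrophys. J. **207**, 962 (1976); M. Abramowicz, M. Jaroszyński and M. Sikora, Astron. Astrophys. **63**, 221 (1978).
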